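\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\mc}{\mathcal}
\newcommand{\mt}{m_{\mathrm{tot}}}
\newcommand{\RA}{R^*_{\mathfrak A}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Load-Memory Trade-off for Device-to-Device Caching with Distinct Cache Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the minimum worst-case delivery load of a device-to-device (D2D) caching system with uncoded placement and unequal cache sizes. Ibrahim, Zewail and Yener showed that this load depends only on the total cache size once the smallest cache reaches a threshold. A short, self-contained proof of this theorem is given, valid for arbitrary delivery schemes. For achievability, each user acts as the server for one part of the library, and the part sizes are chosen so that all users face the same server-based problem. The converse consists of two applications of the chain rule and an average over orderings of the users. No induction, linear programming or index-coding theorem is needed. The same two arguments give the known trade-offs for small total memory, for large total memory, and for three users.
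\end{abstract}

\begin{IEEEkeywords}
Coded caching, device-to-device delivery, heterogeneous caches, uncoded placement, chain rule.
\end{IEEEkeywords}

\section{Introduction}

Coded caching \cite{MN} relieves a network at peak hours by filling the users' memories in advance, so that one transmission can later serve several requests. Reference \cite{JCM} has carried this idea over to device-to-device (D2D) networks, where the users serve one another and the server is silent during delivery. For server-based systems with uncoded placement, references \cite{WTP,YMA} have obtained tight lower bounds by averaging over orderings of the users.

Reference \cite{IZY} has considered D2D networks with distinct cache sizes. Its main theorem states that unequal caches cost nothing as long as the smallest one is large enough \cite[Theorem 4]{IZY}. It also finds the trade-off for equal caches, small total memory, large total memory, and three users \cite[Theorems 3, 5--7]{IZY}. The schemes are built regime by regime, mostly by solving systems of equations for the subfile sizes. The main converse splits the delivery into one index-coding problem per transmitter and then dualizes a linear program. This splitting assumes that each requested bit is decoded from a single transmitter, which is the one-shot condition studied in \cite{YWSC}.

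A converse without this assumption is known. Reference \cite{LMYA} has proved the required inequality for coded distributed computing, and reference \cite{KNL} has extended it to general data exchange and applied it to D2D caching with unequal caches. Both proofs formulate a bound for every subset of the nodes and establish it by induction on the size of the subset.

In this paper, we prove all of \cite[Theorems 3--7]{IZY}, for arbitrary delivery, from two short lemmas. Lemma \ref{lem_scheme} reduces achievability to a single server-based placement for $K-1$ users, which can be written down explicitly in each regime. Lemma \ref{lem_bound} is the inequality of \cite{LMYA,KNL}, with a direct proof. We condition each signal on the signals of the preceding transmitters and apply the server-based ordering argument to it. After averaging over orderings, all transmitters carry the same weights, so their contributions recombine by the chain rule. This step replaces both the one-shot assumption and the induction.

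Several ingredients come from earlier work. The users already take turns as servers in \cite{JCM}, and \cite{IZY} observes from its formulas that the D2D load matches a server-based load for $K-1$ users. Reference \cite{XT} has given unequal parts of the data to different nodes in distributed computing; it makes the parts as equal as possible and is optimal within a constant factor, whereas our part sizes give the exact optimum. The zero-padded delivery is that of \cite{MNdec}, and the server-based solutions for small and large memory appear in \cite{IZYserver}. The priority order and multipliers in Section \ref{sec_conv2} are those of \cite{IZY}. We do not use the general linear-programming bound \cite[Theorem 2]{IZY}; Section \ref{sec_disc} states how much of it follows from our arguments.

Section \ref{sec_model} fixes the model and Section \ref{sec_results} states the results. Section \ref{sec_scheme} presents the caching scheme, which is specialized in Section \ref{sec_ach}. Section \ref{sec_conv} contains the converse proofs. Sections \ref{sec_disc} and \ref{sec_concl} close the paper.

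\section{System Model}\label{sec_model}

\textit{Notation:} We write $[K]=\{1,\dots,K\}$, with $[0]=\emptyset$. The symbol $|\cdot|$ is the cardinality of a set or the length of a string, $\subset$ allows equality, and $\oplus$ is bitwise XOR after padding with zeros to a common length.

There are $K\ge2$ users and $N\ge K$ files $W_1,\dots,W_N$, each made of $F$ independent uniform bits. User $k$ has a cache $Z_k$ of at most $m_kNF$ bits, where
\[
0\le m_1\le\dots\le m_K\le1,\qquad \mt\triangleq\sum_{k=1}^K m_k\ge1 .
\]
The caches are filled before the demand $\bm d\in[N]^K$ is known. The placement is \emph{uncoded} if each $Z_k$ is a subset of the library bits. Given $\bm d$, user $j$ broadcasts a signal $X_j$ that is an arbitrary function of $Z_j$. User $k$ then estimates $W_{d_k}$ from $Z_k$ and $X=(X_1,\dots,X_K)$.

\begin{Definition}
A load $R$ is achievable if, for every $\epsilon>0$ and all large $F$, there is a scheme in which, for every demand, the signals have total length at most $RF$ and each user errs with probability at most $\epsilon$. The infimum of the achievable loads is denoted by $R^*(\bm m)$, and by $\RA(\bm m)$ if the placement must be uncoded.
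\end{Definition}

As in \cite{IZY}, we disregard the rounding of subfile sizes to integers in the constructions.

For an uncoded placement, let $a_{\mc S}$ be the fraction of the library stored by exactly the users in $\mc S$. We do not assume that different files are placed alike. When $\epsilon<1/2$, every bit is stored somewhere, because a bit stored nowhere could only be guessed. Hence $\mc S$ will range over nonempty sets whenever it indexes $a_{\mc S}$, and
\begin{equation}\label{eq_alloc}
\sum_{\mc S}a_{\mc S}=1,\qquad \sum_{\mc S\ni k}a_{\mc S}\le m_k\quad (k\in[K]).
\end{equation}

\section{Main Results}\label{sec_results}

We begin with the main theorem of \cite{IZY}.

\begin{theorem}[{\cite[Theorem 4]{IZY}}]\label{thm_main}
Suppose that $(K-2)m_1\ge\sum_{k=2}^Km_k-1$ and $t\le\mt\le t+1$, where $t\in[K-1]$. Then
\begin{equation}\label{eq_main}
\RA(\bm m)=g_t(\mt),\qquad g_t(s)\triangleq\frac{K-t}{t}\,(t+1-s)+\frac{K-t-1}{t+1}\,(s-t).
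\end{equation}
\end{theorem}
\begin{proof}
\textbf{Achievability}: Sections \ref{sec_scheme} and \ref{sec_ach1}. \textbf{Converse}: Sections \ref{sec_lemma} and \ref{sec_conv1}.
\end{proof}

Equal caches always satisfy the first hypothesis, so Theorem \ref{thm_main} contains \cite[Theorem 3]{IZY}.

To describe the other regimes, define
\begin{equation}\label{eq_mu}
\mu_l\triangleq\frac{\sum_{k>l}m_k-1}{K-l-1},\qquad 0\le l\le K-2 .
\end{equation}
We call $l$ a \emph{level} of $\bm m$ if $\mu_l\le m_{l+1}$ and, in case $l\ge1$, also $m_l<\mu_l$. These are the conditions of \cite[Theorem 5]{IZY}, rearranged. The first hypothesis of Theorem \ref{thm_main} says that $0$ is a level. A level always exists: we have $\mu_{K-2}\le m_{K-1}$, and the smallest $l$ with $\mu_l\le m_{l+1}$ is a level because $m_l<\mu_{l-1}$ is equivalent to $m_l<\mu_l$.

\begin{theorem}[{\cite[Theorem 5]{IZY}}]\label{thm_small}
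If $\mt\le2$ and $l$ is a level of $\bm m$, then
\begin{equation}\label{eq_small}
\RA(\bm m)=\frac{3K-l-2}{2}-\sum_{k\le l}(K-k)m_k-\frac{K-l}{2}\sum_{k>l}m_k .
\end{equation}
\end{theorem}
\begin{proof}
\textbf{Achievability}: Section \ref{sec_ach2}. \textbf{Converse}: Section \ref{sec_conv2}.
\end{proof}

\begin{theorem}[{\cite[Theorem 6]{IZY}}]\label{thm_large}
If $\mt\ge K-1$ and $m_1<\mu_0$, then $\RA(\bm m)=R^*(\bm m)=1-m_1$.
\end{theorem}
\begin{proof}
\textbf{Achievability}: Section \ref{sec_ach3}. \textbf{Converse}: Section \ref{sec_conv3}.
\end{proof}

The three-user case, whose distributed-computing counterpart is due to \cite{KWA}, needs no separate argument.

\begin{theorem}[{\cite[Theorem 7]{IZY}}]\label{thm_three}
For $K=3$,
\[
\RA(\bm m)=\max\Big\{\frac{7-3\mt}{2},\ \frac{3-\mt}{2},\ 3-2m_1-m_2-m_3,\ 1-m_1\Big\}.
\]
\end{theorem}
\begin{proof}
\textbf{Converse}: The four terms are $g_1(\mt)$, $g_2(\mt)$, the value in \eqref{eq_small} for $l=1$, and $1-m_1$. Section \ref{sec_conv} shows that each is a lower bound for every $\bm m$. \textbf{Achievability}: If $m_1\ge\mu_0$, apply Theorem \ref{thm_main}. Otherwise $1$ is a level, and Theorem \ref{thm_small} or Theorem \ref{thm_large} applies according as $\mt\le2$ or $\mt\ge2$.
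\end{proof}

\section{General Caching Scheme}\label{sec_scheme}

Let $l$ be a level of $\bm m$ and put $\mu=\mu_l\in[0,1]$. Consider a server with $K-1$ receivers whose cache sizes are
\[
[c_1,\dots,c_{K-1}]=[m_1,\dots,m_l,\mu,\dots,\mu].
\]
This sequence is nondecreasing, and its sum is $\mt-1$ by \eqref{eq_mu}. A \emph{server placement} is a family of numbers $b_{\mc S}\ge0$, $\mc S\subset[K-1]$, with $\sum_{\mc S}b_{\mc S}=1$ and $\sum_{\mc S\ni i}b_{\mc S}=c_i$ for all $i$. The empty set is allowed here.

\begin{lemma}\label{lem_scheme}
For every server placement $\bm b$, the D2D system achieves, with uncoded placement, the load
\begin{equation}\label{eq_load}
R(\bm b)=\sum_{\emptyset\ne\mc T\subset[K-1]}\ \max_{i\in\mc T}\,b_{\mc T\setminus\{i\}}.
\end{equation}
\end{lemma}

The proof is the following scheme.

\subsection{Placement phase}
For $j>l$, let
\begin{equation}\label{eq_p}
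p_j=\frac{m_j-\mu}{1-\mu}.
\end{equation}
These numbers are nonnegative because $m_{l+1}\ge\mu$, and they sum to $1$ by \eqref{eq_mu}. (If $\mu=1$, then $m_j=1$ for all $j>l$, and we take $p_j=1/(K-l)$.)

Cut every file into parts indexed by $j>l$, where part $j$ has $p_jF$ bits. User $j$ stores part $j$ of every file and acts as its server. The other users, in increasing order, are receivers $1,\dots,K-1$ for this part. Cut part $j$ into subfiles of sizes $b_{\mc S}p_jF$, and store subfile $\mc S$ at the receivers in $\mc S$.

A user $k\le l$ stores a fraction $m_k$ of every part. A user $k>l$ stores all of part $k$ and a fraction $\mu$ of the others, which amounts to $p_k+(1-p_k)\mu=m_k$. Thus the cache constraints hold.

\subsection{Delivery phase}
For each nonempty set $\mc T$ of receivers, user $j$ sends the XOR, over $i\in\mc T$, of subfile $\mc T\setminus\{i\}$ of part $j$ of the file requested by receiver $i$. Receiver $i$ stores all summands but its own, so it decodes its own. As $\mc T$ varies, it obtains every subfile that it lacks. User $j$ sends $p_jR(\bm b)F$ bits, and $\sum_jp_j=1$. This proves Lemma \ref{lem_scheme}.

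\begin{example}
For $\bm m=[0.6,0.7,0.8]$, we have $l=0$, $\mu=0.55$ and $\bm p=[1/9,3/9,5/9]$. The choice $b_{\{1\}}=b_{\{2\}}=0.45$, $b_{\{1,2\}}=0.1$ gives $R(\bm b)=0.45$. The three users send $0.05F$, $0.15F$ and $0.25F$ bits, as in \cite[Example 1]{IZY}.
\end{example}

\begin{remark}
Cutting a padded XOR at the points where its summands end gives XORs of equal-length pieces. Hence the scheme belongs to the linear delivery class of \cite{IZY}, and that class is optimal in Theorems \ref{thm_main}--\ref{thm_three}.
\end{remark}

\section{Caching Scheme: Achievability}\label{sec_ach}

It remains to choose $\bm b$. Entries that are not specified are zero.

\subsection{Achievability Proof of Theorem \ref{thm_main}}\label{sec_ach1}
Here $l=0$, so every $c_i$ equals $(\mt-1)/(K-1)$. Following \cite{MN}, spread mass $t+1-\mt$ evenly over the sets of size $t-1$, and mass $\mt-t$ evenly over the sets of size $t$. The mean set size is $\mt-1$, so by symmetry this is a server placement. A unit of mass on the sets of size $r$ contributes
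\[
\binom{K-1}{r+1}\Big/\binom{K-1}{r}=\frac{K-1-r}{r+1}
\]
to \eqref{eq_load}. Taking $r=t-1$ and $r=t$ gives $R(\bm b)=g_t(\mt)$.

\subsection{Achievability Proof of Theorem \ref{thm_small}}\label{sec_ach2}
Take $b_{\{i\}}=c_i$ and $b_\emptyset=1-\sum_ic_i=2-\mt$. A singleton $\mc T$ contributes $b_\emptyset$ to \eqref{eq_load}, and a pair contributes the larger of its two cache sizes. Hence
\[
R(\bm b)=(K-1)b_\emptyset+\sum_{i=1}^{K-1}(i-1)c_i=K-1-\sum_{i=1}^{K-1}(K-i)c_i .
\]
The terms with $i>l$ in the last sum add up to $\binom{K-l}{2}\mu=\frac{K-l}{2}\big(\sum_{k>l}m_k-1\big)$. This gives \eqref{eq_small}.

\subsection{Achievability Proof of Theorem \ref{thm_large}}\label{sec_ach3}
Since $m_1<\mu_0$, we have $l\ge1$ and $c_1=m_1$. Take $b_{[K-1]\setminus\{i\}}=1-c_i$ and $b_{[K-1]}=\mt-K+1$. Only $\mc T=[K-1]$ contributes to \eqref{eq_load}, so $R(\bm b)=\max_i(1-c_i)=1-m_1$.

\section{Optimality with Uncoded Placement}\label{sec_conv}

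Consider any scheme with uncoded placement, load $R$ and error probability at most $\epsilon<1/2$. Put $\delta=1+\epsilon F$. Constants hidden in $O(\cdot)$ depend only on $K$. Since $\delta/F$ vanishes as $F\to\infty$ and then $\epsilon\to0$, terms $O(\delta/F)$ drop out of the final bounds.

Fix a demand with distinct entries. Write $V_k=W_{d_k}$, let $V_{k,\mc S}$ be the bits of $V_k$ stored by exactly the users in $\mc S$, and let $Y_{\mc A}=(Z_i,V_i)_{i\in\mc A}$. Fano's inequality gives $H(V_k|X,Z_k)\le\delta$. For $k\notin\mc A$, the bits of $V_k$ that no user in $\mc A\cup\{k\}$ stores are independent of $(Y_{\mc A},Z_k)$. Therefore
\begin{equation}\label{eq_fano}
I(X;V_k|Y_{\mc A},Z_k)\ge\sum_{\mc S:\ \mc S\cap(\mc A\cup\{k\})=\emptyset}|V_{k,\mc S}|-\delta .
\end{equation}

\subsection{The Lower Bound}\label{sec_lemma}

The next lemma says that a requested bit stored by $s$ users costs at least $1/s$ transmitted bits.

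\begin{lemma}\label{lem_bound}
$\displaystyle H(X)\ge\sum_{k=1}^K\sum_{\mc S\not\ni k}\frac{|V_{k,\mc S}|}{|\mc S|}-O(\delta).$
\end{lemma}

\begin{proof}
Let $X_{<j}=(X_1,\dots,X_{j-1})$. For all pairs $(\mc A,k)$ with $k\notin\mc A$ and $|\mc A|\le K-2$, put
\[
I_j(\mc A,k)=I(X_j;V_k|X_{<j},Y_{\mc A},Z_k).
\]
Fix $j$ and an ordering $q_1,\dots,q_{K-1}$ of the other users. Apply the chain rule to the sequence $Z_{q_1},V_{q_1},Z_{q_2},V_{q_2},\dots$ and discard the terms that belong to the caches. This gives
\begin{equation}\label{eq_chain}
H(X_j|X_{<j})\ge\sum_{i=1}^{K-1}I_j(\{q_1,\dots,q_{i-1}\},q_i).
\end{equation}

Now choose the ordering uniformly at random. If $j\notin\mc A\cup\{k\}$, the probability that $\mc A$ is exactly the set of users before $k$ depends only on $|\mc A|$ and $K$; call it $\pi_{|\mc A|}$. If $j\in\mc A\cup\{k\}$, then $I_j(\mc A,k)=0$, because $X_j$ is a function of $Z_j$. So the average of \eqref{eq_chain} can be written with the same range and the same weights for every $j$:
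\[
H(X_j|X_{<j})\ge\sum_{(\mc A,k)}\pi_{|\mc A|}\,I_j(\mc A,k).
\]
Summing over $j$ and using the chain rule on both sides, we obtain
\[
H(X)\ge\sum_{(\mc A,k)}\pi_{|\mc A|}\,I(X;V_k|Y_{\mc A},Z_k).
\]

Insert \eqref{eq_fano}. The coefficient of $|V_{k,\mc S}|$ is the sum of $\pi_{|\mc A|}$ over all $\mc A$ disjoint from $\mc S\cup\{k\}$. Pick any $j\in\mc S$. This sum is the probability that, in a random ordering of $[K]\setminus\{j\}$, user $k$ precedes all $|\mc S|-1$ members of $\mc S\setminus\{j\}$. That probability is $1/|\mc S|$.
\end{proof}

\subsection{Converse Proof of Theorem \ref{thm_main}}\label{sec_conv1}
As in \cite{KNL}, average over the $N$ cyclic demands $d_k\equiv k+r\pmod N$, $r\in[N]$. Each has distinct entries, and each user requests each file once, so $|V_{k,\mc S}|$ averages to $a_{\mc S}F$. Since $RF\ge H(X)$, Lemma \ref{lem_bound} gives
\[
R\ge\sum_{\mc S}a_{\mc S}\,\frac{K-|\mc S|}{|\mc S|}-O(\delta/F).
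\]
The function $g_t$ is affine and decreasing, and it agrees with the convex function $(K-s)/s$ at $s=t$ and $s=t+1$. Hence $(K-s)/s\ge g_t(s)$ for every positive integer $s$. By \eqref{eq_alloc}, the sum above is at least
\[
\sum_{\mc S}a_{\mc S}\,g_t(|\mc S|)=g_t\Big(\sum_{\mc S}a_{\mc S}|\mc S|\Big)\ge g_t(\mt).
\]
Thus $\RA(\bm m)\ge g_t(\mt)$ for every $\bm m$ and every $t\in[K-1]$. This completes the proof of Theorem \ref{thm_main}.

\subsection{Converse Proof of Theorem \ref{thm_small}}\label{sec_conv2}
Fix any $l$ with $0\le l\le K-2$, and let $\mc U=[K]\setminus[l]$ and $u=K-l$. We first reveal the caches and files of users $1,\dots,l$:
\begin{equation}\label{eq_peel}
H(X)=\sum_{k\le l}\Big[I(X;Z_k|Y_{[k-1]})+I(X;V_k|Y_{[k-1]},Z_k)\Big]+H(X|Y_{[l]}).
\end{equation}
The second term in the bracket is bounded by \eqref{eq_fano}. For the first, let $Z_{-k}$ denote all caches except $Z_k$. Given $Z_{-k}$, the signal $X_k$ determines $X$, from which the users $i>k$ decode their files. So
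\[
I(X;Z_k|Y_{[k-1]})\ge H(X_k|Y_{[k-1]})\ge H(X|Y_{[k-1]},Z_{-k})\ge\sum_{i>k}|V_{i,\{k\}}|-K\delta .
\]
For the last term of \eqref{eq_peel}, note that $X_1,\dots,X_l$ are functions of $Y_{[l]}$. The proof of Lemma \ref{lem_bound} therefore applies to the users in $\mc U$, with every term conditioned on $Y_{[l]}$ and with \eqref{eq_fano} used for $\mc A\cup[l]$. It gives
\[
H(X|Y_{[l]})\ge\sum_{k\in\mc U}\ \sum_{\mc S\subset\mc U\setminus\{k\}}\frac{|V_{k,\mc S}|}{|\mc S|}-O(\delta).
\]
Averaging \eqref{eq_peel} over the cyclic demands yields $R\ge\sum_{\mc S}a_{\mc S}w_{\mc S}-O(\delta/F)$, where
\[
w_{\mc S}=\begin{cases}
K-1,&\mc S=\{i\},\ i\le l,\\
i-1,&|\mc S|\ge2,\ i=\min\mc S\le l,\\
l-1+u/|\mc S|,&\mc S\subset\mc U.
\end{cases}
\]
Put $\lambda_k=K-k$ for $k\le l$ and $\lambda_k=u/2$ for $k>l$, so that every $\lambda_k$ is at least $u/2$. Then
\begin{equation}\label{eq_mult}
w_{\mc S}+\sum_{k\in\mc S}\lambda_k\ge K-1+\frac u2 .
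\end{equation}
This is immediate in the first case. In the second, $w_{\mc S}+\lambda_i=K-1$, and $\mc S$ has a further element. In the third, it follows from $1/s+s/2\ge3/2$ for integers $s\ge1$.

Multiplying \eqref{eq_mult} by $a_{\mc S}$, summing, and using \eqref{eq_alloc} gives $\RA(\bm m)\ge K-1+u/2-\sum_k\lambda_km_k$. This is the right-hand side of \eqref{eq_small}, and the bound holds for every $\bm m$.

\subsection{Converse Proof of Theorem \ref{thm_large}}\label{sec_conv3}
This is the cut-set argument of \cite{MN,JCM}, and it allows coded placement. Take $N$ demands in which user $1$ requests each file in turn. From $Z_1$ and the signals for these demands, user $1$ decodes the whole library. By Fano's inequality, $NF\le m_1NF+NRF+N\delta$. Hence $\RA(\bm m)\ge R^*(\bm m)\ge1-m_1$ for every $\bm m$.

\section{Discussion}\label{sec_disc}

Reference \cite{IZY} derives its converses from a more general bound, which we now relate to the arguments above. For each $j$, choose a probability distribution on the orderings of $[K]\setminus\{j\}$. For $j\in\mc S$, let $\gamma_{j,\mc S}$ be the expected number of users that precede all members of $\mc S\setminus\{j\}$, with $\gamma_{j,\{j\}}=K-1$. Suppose that $\lambda_0\in\mathbb R$ and $\lambda_1,\dots,\lambda_K\ge0$ satisfy
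\[
\lambda_0+\sum_{k\in\mc S}\lambda_k+\gamma_{j,\mc S}\ge0\qquad\text{for all }j\in\mc S\subset[K].
\]
The bound of \cite[Theorem 2]{IZY} is
\begin{equation}\label{eq_lp}
R\ge-\lambda_0-\sum_{k=1}^K\lambda_km_k .
\end{equation}

The proof in \cite{IZY} assumes that, in every file, the bits stored exactly by $\mc S$ split into pieces of sizes $a^{(j)}_{\mc S}F$, $j\in\mc S$, where a requesting user decodes piece $j$ from $X_j$ and its own cache. Under this assumption, \eqref{eq_lp} follows at once. Write \eqref{eq_chain} without the conditioning on $X_{<j}$. Its $i$th term is at least the total size of the pieces $j$ with $\mc S\cap\{q_1,\dots,q_i\}=\emptyset$, less $\delta$. Averaging over the ordering gives
\[
H(X_j)\ge F\sum_{\mc S\ni j}a^{(j)}_{\mc S}\gamma_{j,\mc S}-O(\delta).
\]
Summing over $j$ and using \eqref{eq_alloc} and the constraints on the multipliers gives \eqref{eq_lp}.

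The scheme of Section \ref{sec_scheme} satisfies the assumption, and in Theorems \ref{thm_main}--\ref{thm_three} it is optimal among all delivery schemes. Hence \eqref{eq_lp} holds for arbitrary delivery at every $\bm m$ covered by these theorems. In the remaining region, where $m_1<\mu_0$ and $2<\mt<K-1$, we have proved \eqref{eq_lp} only under the assumption made in \cite{IZY}. That reference does not determine the trade-off in this region, and neither do we.

\section{Conclusions}\label{sec_concl}

We have given short proofs of the exact load-memory trade-offs of \cite{IZY} under uncoded placement and arbitrary delivery. One scheme, in which the users share the role of the server, covers all the regimes, and the threshold on the smallest cache is simply the condition that the shares in \eqref{eq_p} be nonnegative. The matching bound follows from the server-based ordering argument once the chain rule is applied across the transmitters. A natural next question is whether the reduction to a server with $K-1$ receivers is optimal for all cache sizes.

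\end{document}
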